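\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\eps}{\epsilon}
\newcommand{\norm}[1]{\Vert #1 \Vert}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[The optimal modulus of the Euler flow map]{On the optimal modulus of continuity of the flow map for the 2D Euler equations}
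\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In Part I, we find the best modulus of continuity for the flow map of a Yudovich solution that can be inferred from the size of its vorticity, with the exact constant, and we construct solutions that attain it at all small scales and all positive times. The modulus can therefore be arbitrarily poor, which answers a question of Kelliher. In Part II, we show that the worst case is the typical one. Among the rearrangements of any Yudovich vorticity, of one sign or of two, a dense $G_\delta$ set have flows that attain the bound in every open set at every time.
\end{abstract}

\maketitle
\tableofcontents

\section*{Overview}

\noindent When the initial vorticity is bounded \cite{Y1963} or slightly unbounded \cite{Y1995}, the 2D Euler equations have a unique solution with a unique flow map. The flow map need not be Lipschitz, but Osgood's lemma gives an upper bound on its modulus of continuity (MOC). We ask how much of the loss allowed by this bound actually occurs.

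\begin{quote}
\textbf{Question 1}: Can the MOC of the flow map at a positive time be worse, on a whole interval $(0,a)$, than a MOC prescribed in advance?
\end{quote}
\begin{quote}
\textbf{Question 2}: The equations conserve the distribution function of the vorticity. What is the best MOC that this function guarantees, and does a typical flow do better?
\end{quote}

The first is the ``fundamental question'' posed and left open by Kelliher in \cite{K2011}. We show that its answer is ``yes.'' The answer to the second is that the optimal MOC is, up to an error $o(1)$ in time, the flow of
\[
 \dot r = \frac1\pi\, r \log (1/r) \big( \omega_+^*(r) + \omega_-^*(r) \big),
\]
where $\omega_\pm^*$ are the decreasing rearrangements of the positive and negative parts of the vorticity, and that a typical flow (in the sense of Baire) does no better in any open set. For instance, the flow map of a typical measurable vortex patch of strength one has H\"older exponent exactly $e^{-|t|/\pi}$ on every open set at every time $t$.

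The first lower bound is due to Bahouri and Chemin \cite{BC1994}, who showed that a bounded vorticity that is odd in both variables can make the H\"older exponent decay exponentially. Kelliher \cite{K2011} used a $\log\log$ singularity with the same symmetry to obtain a flow map in no H\"older space. Elgindi and Huang \cite{EH} built odd steady states on the torus, with power singularities, in which particles reach a stagnation point in finite time. The same geometry underlies the loss of Sobolev regularity in \cite{Jeong} and the double exponential growth of Kiselev and \v Sver\'ak \cite{KS}, for which Zlato\v s \cite{Zlatos} found the optimal constant on the half-plane. In each of these works the hyperbolic structure is held in place by a reflection symmetry or a wall. We know of no earlier Bahouri--Chemin type example that has one sign or that is built on an arbitrary background flow.

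Baire's theorem has been used by Alazard and Said \cite{AS} to obtain growth in infinite time for more regular data. Outside Yudovich's class, recent preprints \cite{Choi, Coic, HQSZ} show that the solution itself need not be unique. We use none of these results.

The paper has two parts.

\textbf{Part I}: We prove the upper bound (Theorem \ref{T:Upper}), which is classical apart from its precise form, and show that it is attained (Theorem \ref{T:Attained}). This answers Question 1 (Corollary \ref{C:Poor}), and shows that Yudovich's condition is also necessary for all trajectories to be unique (Theorem \ref{T:Branch}). The obstacle in \cite{K2011} is that the flow carries the largest values of the vorticity away from the stagnation point. We avoid it by letting the initial vorticity of each particle depend on how close that particle will later come to this point. The definition is circular, and we resolve it with a fixed point theorem.

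\textbf{Part II}: We remove the symmetry and prove that the upper bound is typically attained in every rearrangement class (Theorem \ref{T:Typical}). There are two further ingredients. An exact identity lets us create a large strain along any trajectory, for any length of time, out of vorticity of arbitrarily small amplitude. A comparison principle for cones then takes over the role of the axes of symmetry.

\bigskip
\begin{center}\textbf{Part I: The worst case}\end{center}

\section{Introduction}\label{S:IntroI}

\noindent We identify $\R^2$ with $\C$ and write the Euler equations as
\begin{equation}\label{e:Euler}
 \partial_t \omega + \operatorname{div}(v \omega) = 0, \qquad v = K * \omega, \qquad K(x) = \frac{i}{2 \pi \bar x}, \qquad \omega(0) = \omega^0 .
\end{equation}
We write $\norm{\cdot}_p$ for the norm of $L^p(\R^2)$, $|E|$ for Lebesgue measure, $B_r(x)$ for an open disk, and $B_r$ for $B_r(0)$. A MOC is a continuous $f \colon [0,\infty) \to [0,\infty)$ with $f(0) = 0$.

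\begin{definition}
A \emph{growth function} is a nondecreasing $\theta \colon [p_0,\infty) \to (0,\infty)$, where $p_0 \ge 1$. It is \emph{admissible} if
\[
 \int_{p_0}^\infty \frac{dp}{p\, \theta(p)} = \infty .
\]
The class $\Y$ of \emph{Yudovich vorticities} consists of all $\omega$ in $L^1$ for which there is an admissible $\theta$ with $\norm{\omega}_p \le \theta(p)$ for $p \ge p_0$.
\end{definition}

We compare this with the definition in \cite{K2011} in Section \ref{S:RemarksI}. We use Yudovich's theorem \cite{Y1995} in the following Lagrangian form (see \cite{DL}, and also \cite{CS}).

\begin{theorem}[Yudovich]\label{T:Yudovich}
For each $\omega^0$ in $\Y$ there is a unique family $(\psi_t)_{t \in \R}$ of measure-preserving homeomorphisms of $\R^2$, continuous in $(t,x)$, such that
\[
 \psi_t(x) = x + \int_0^t v(s, \psi_s(x)) \, ds, \qquad v(t) = K * \omega(t), \qquad \omega(t) = \omega^0 \circ \psi_t^{-1} .
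\]
The function $\omega$ is a weak solution of \eqref{e:Euler}.
\end{theorem}

Every MOC admitted by $\psi_t$ is at least as large as
\[
 M_t(r) := \sup \{ |\psi_t(x) - \psi_t(y)| \colon |x - y| = r \}.
\]
It is convenient to measure $M_t$ in units of time.

\begin{definition}
The \emph{clock} of a growth function $\theta$ is
\[
 \tau(r) = \tau_\theta(r) = \pi \int_{p_0}^{\max\{p_0,\, \log(1/r)\}} \frac{dp}{p\, \theta(p)}, \qquad r > 0.
\]
The \emph{profile} of a nonzero $\omega$ in $L^1$ is
\[
 \theta_\omega(p) = \omega_+^*(e^{-p}) + \omega_-^*(e^{-p}),
\]
where $\omega_\pm^*(s) = \inf \{ a \ge 0 \colon |\{ \pm \omega > a \}| \le s \}$.
\end{definition}

The profile is a growth function once $p_0$ is large, and it is conserved by the flow. Chebyshev's inequality gives $\theta_\omega(p) \le 2 e \norm{\omega}_p$, so the profile of a Yudovich vorticity is admissible.

For admissible $\theta$ and small $r$, define $\Gamma_t(r)$ by $\tau(r) - \tau(\Gamma_t(r)) = t$. This is the flow of $\dot r = \pi^{-1} r \log(1/r) \theta(\log(1/r))$. If $\theta \equiv A$, then $\Gamma_t(r) = r^{\exp(-At/\pi)}$.

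\begin{theorem}\label{T:Upper}
Let $\theta$ be admissible, and let $\omega^0$ in $\Y$ satisfy $\theta_{\omega^0}(p) \le \theta(p)$ for large $p$. Then for every $t$,
\[
 \limsup_{r \to 0} \big[ \tau(r) - \tau(M_t(r)) \big] \le |t| .
\]
\end{theorem}

\begin{theorem}\label{T:Attained}
Let $\theta$ be admissible. There is a compactly supported $\omega^0$, with $\theta_{\omega^0}(p) \le \theta(p)$ and $\norm{\omega^0}_p \le \theta(p)$ for $p \ge p_0$, such that for every $t > 0$,
\[
 \lim_{r \to 0} \big[ \tau(r) - \tau(M_t(r)) \big] = t .
\]
That is, for each $\eps > 0$ we have $\Gamma_{t - \eps} \le M_t \le \Gamma_{t + \eps}$ near zero.
\end{theorem}

\begin{cor}\label{C:Poor}
For every MOC $f$ there is a compactly supported $\omega^0$ in $\Y$ such that, for every $t > 0$, $M_t(r) > f(r)$ for all sufficiently small $r > 0$.
\end{cor}

\begin{theorem}\label{T:Branch}
Let $\theta$ be a growth function that is not admissible. Then \eqref{e:Euler} has a compactly supported weak solution on some interval $[0,T]$, with $\norm{\omega(t)}_p \le \theta(p)$ for $p \ge p_0$, whose velocity is continuous and has a continuum of trajectories starting from the origin at time zero.
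\end{theorem}

\section{Clocks and strain}\label{S:Prelim}

\noindent We call two growth functions \emph{equivalent} if
\[
 \int^\infty \Big| \frac{1}{\theta_1(p)} - \frac{1}{\theta_2(p)} \Big| \frac{dp}{p} < \infty.
\]
The difference of their clocks then has a finite limit as $r \to 0$. Hence $\tau(r) - \tau(r')$ changes by $o(1)$, as $r, r' \to 0$, when we pass from one to the other.

A \emph{gauge} is a nondecreasing $g \colon \R \to [0,\infty)$ that vanishes on $(-\infty,0]$ and for which $g(\sigma)/\sigma$ is positive, bounded and nonincreasing on $(0,\infty)$. A gauge is Lipschitz, and
\begin{equation}\label{e:Gauge}
 g(k \sigma) \le k g(\sigma) \text{ for } k \ge 1, \qquad \int_0^L g \ge \frac12 L g(L).
\end{equation}
We will also use the following implication:
\begin{equation}\label{e:Lp}
 |\{ \ell > s \}| \le m e^{-s} \text{ for all } s \ge 0 \implies \norm{g(\ell)}_p \le 2 m^{1/p} g(p) \text{ for all } p \ge 1.
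\end{equation}
It holds because $g(\ell) \le g(p)(1 + \ell/p)$ where $\ell > 0$, while $\norm{\ell_+}_p \le m^{1/p} p$.

\begin{lemma}\label{L:Gauge}
Let $\theta$ be a growth function. For every $k > 0$, $\theta(k\,\cdot)$ is equivalent to $\theta$. The function
\[
 g(\sigma) = \sigma_+ \inf \{ \theta(q)/q \colon p_0 \le q \le \max\{\sigma, p_0\} \}
\]
is a gauge that is equivalent to $\theta$, and $g \le \theta$ on $[p_0,\infty)$.
\end{lemma}

\begin{proof}
Let $u = 1/\theta$, extended by $u(p_0)$ to $(0,p_0)$. Since $u$ is nonincreasing, telescoping gives
\begin{equation}\label{e:Telescope}
 \int_0^\infty \big( u(p/k) - u(p) \big) \frac{dp}{p} \le u(p_0) \log k \qquad \text{for } k \ge 1.
\end{equation}
This proves the first statement.

If $p_0 \le \sigma < \sigma'$, then $\theta(q) \sigma'/q \ge g(\sigma)$ both for $p_0 \le q \le \sigma$ and for $\sigma < q \le \sigma'$. So $g$ is nondecreasing. The other properties of a gauge are immediate, as is $g \le \theta$. Finally, for $p \ge p_0$,
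\[
 0 \le \frac{1}{g(p)} - u(p) \le \sup_{q \le p} \frac qp \big( u(q) - u(p) \big) \le \sum_{j \ge 0} e^{-j} \big( u(e^{-j-1} p) - u(p) \big),
\]
and the sum is integrable against $dp/p$ by \eqref{e:Telescope}.
\end{proof}

\begin{lemma}\label{L:Clock}
Let $g$ be a gauge equivalent to $\theta$, and let $\kappa, t > 0$. Suppose that $\rho$ ranges over a family of positive functions in $C^1([0,t])$, along which $\max \rho \to 0$ and
\[
 \frac{\dot \rho}{\rho} \ge \frac{\kappa - o(1)}{\pi} \int_0^{\log(1/\rho)} g .
\]
Then $\tau(\rho(0)) - \tau(\rho(t)) \ge \kappa t - o(1)$.
\end{lemma}

\begin{proof}
For $0 < \eta < 1$ we have $\int_0^L g \ge (1 - \eta) L g(\eta L)$. So the clock of $g(\eta\,\cdot)$ decreases along $\rho$ at a rate of at least $(1 - \eta) \kappa - o(1)$. Since $g(\eta\,\cdot)$ is equivalent to $\theta$, the conclusion holds with $(1 - \eta)\kappa$ in place of $\kappa$, and $\eta$ is arbitrary.
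\end{proof}

The \emph{strain} at $x$ due to the vorticity outside $B_r(x)$ is the complex number
\begin{equation}\label{e:Strain}
 b_\omega(x,r) = \frac{1}{2 \pi i} \int_{|y| > r} \frac{\omega(x + y)}{\bar y^2} \, dy
 = \frac{1}{2 \pi i} \int_r^\infty \int_0^{2\pi} \omega(x + \rho e^{i \varphi}) e^{2 i \varphi} \, d\varphi \, \frac{d\rho}{\rho}.
\end{equation}
The next lemma is a simple form of the splitting of the Biot--Savart law used in \cite{KS}.

\begin{lemma}\label{L:Strain}
Let $4 \le p \le \infty$, let $\omega$ lie in $L^1 \cap L^p$, and let $v = K * \omega$. Then, with an absolute constant $C$,
\[
 \big| v(x + z) - v(x) - b_\omega(x, |z|) \bar z \big| \le C |z|^{1 - 2/p} \norm{\omega}_p .
\]
If $p < \infty$, then also $|b_\omega(x,r)| \le p\, r^{-2/p} \norm{\omega}_p$.
\end{lemma}

\begin{proof}
The expression to be estimated is $\int k_z(y) \omega(x + y) \, dy$, where
\[
 k_z(y) = \frac{i}{2\pi} \Big( \frac{1}{\bar z - \bar y} + \frac{1}{\bar y} + \frac{\bar z}{\bar y^2} \mathbf 1_{|y| > |z|} \Big).
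\]
We have $|k_z(y)| = |z|^{-1} |k_1(y/z)|$. The function $k_1$ has two simple poles and decays like $|y|^{-3}$, so it lies in $L^1 \cap L^{4/3}$. Both estimates now follow from H\"older's inequality, the second because the $L^{p'}$ norm of $|y|^{-2}$ on $\{|y| > r\}$ is $(\pi (p-1))^{1/p'} r^{-2/p}$.
\end{proof}

Suppose that $\norm{\omega^0}_p \le \theta(p)$ with $\theta$ admissible. Taking $p = \log(1/|z|)$ shows that $v$ admits the Osgood MOC $C r \log(1/r) \theta(\log(1/r))$ for small $r$. Also, $\norm{v}_\infty \le C(\norm{\omega^0}_1 + \norm{\omega^0}_4)$. Hence the maps $\psi_t \circ \psi_s^{-1}$, $|s|, |t| \le T$, admit a common MOC that depends only on $\theta$, $T$ and a bound on $\norm{\omega^0}_1$.

\begin{lemma}\label{L:Weak}
Let $\omega_k^0$ be bounded in $L^1$, with $\norm{\omega_k^0}_p \le \theta(p)$ for a fixed admissible $\theta$. If $\omega_k^0 \rightharpoonup \omega^0$ in $L^2$, then the flows converge locally uniformly in $(t,x)$.
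\end{lemma}

\begin{proof}
Along a subsequence, the flows and their inverses converge locally uniformly, and the limit $\psi$ is a family of measure-preserving homeomorphisms. For each $t$, $\omega_k(t)$ then converges to $\omega^0 \circ \psi_t^{-1}$ weakly in $L^{4/3}$ and in $L^4$. Since $K$ lies in $L^{4/3} + L^4$, the velocities converge pointwise, and so locally uniformly in $x$. Thus $\psi$ is the flow given by Theorem \ref{T:Yudovich} for $\omega^0$, and by uniqueness the whole sequence converges.
\end{proof}

\section{The upper bound}

\begin{proof}[Proof of Theorem \ref{T:Upper}]
Let $r = |z|$ be small and $L = \log(1/r)$. Write $\omega(t) = \omega_1 + \omega_2$, where $\omega_1$ is the truncation of $\omega(t)$ to the interval $[-\omega_-^*(r^4), \omega_+^*(r^4)]$. This interval has length at most $\theta(4L)$.

The positive and negative parts of $\cos 2\varphi$ each have integral $2$ over $[0, 2\pi]$. So the inner integral in \eqref{e:Strain} for $\omega_1$ has modulus at most $2 \theta(4L)$, and
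\[
 |b_{\omega_1}(x,r)| \le \pi^{-1} L \theta(4L) + \norm{\omega^0}_1 .
\]
The function $\omega_2$ vanishes off a set of measure $2 r^4$, so $\norm{\omega_2}_4 \le C r^{1/2} \norm{\omega^0}_8$. Applying Lemma \ref{L:Strain} to $\omega_1$ with $p = \infty$ and to $\omega_2$ with $p = 4$ gives
\[
 |v(t, x + z) - v(t,x)| \le \pi^{-1} r (L + C) \theta(4L) + C r = (1 + o(1)) \pi^{-1} r L \theta(4L).
\]
Therefore the clock of $\theta(4\,\cdot)$, evaluated at $|\psi_t(x) - \psi_t(y)|$, changes at a rate of at most $1 + o(1)$ as $|x - y| \to 0$, uniformly on bounded time intervals. Since $\theta(4\,\cdot)$ is equivalent to $\theta$, the theorem follows.
\end{proof}

\section{Labeling particles by their closest approach}\label{S:Label}

\noindent As in \cite{BC1994, K2011}, we work with vorticities that are odd in $x_1$ and in $x_2$ and nonnegative in the first quadrant, $Q_1$. We call these \emph{symmetric}. By uniqueness, the flow of a symmetric vorticity commutes with the reflections in the two axes. So it fixes the origin, preserves each axis and each quadrant, and keeps the vorticity symmetric.

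We want the vorticity at distance $r$ from the origin to remain of size $g(\log(1/r))$ for all time. This is possible because only a small volume of fluid ever comes that close.

\begin{prop}\label{P:Label}
Let $g$ be an admissible gauge. There are $R$ in $(0,1]$, depending only on $g(4)$, and a symmetric $\omega^0$ supported in $\overline{B}_1$, with $\norm{\omega^0}_p \le g(p)$ and $\theta_{\omega^0}(p) \le g(p)$ for $p \ge 1$, such that for all $t \ge 0$,
\begin{equation}\label{e:Persist}
 \omega(t,x) \ge \tfrac12 g \big( \log(R/|x|) - t \big) \quad \text{for a.e. } x \text{ in } Q_1 \cap \psi_t(B_1).
\end{equation}
\end{prop}

\begin{proof}
Let $\K$ be the set of symmetric $\zeta$ supported in $\overline{B}_1$ with $\norm{\zeta}_p \le g(p)$ for all $p \ge 1$. It is convex, and it is compact and metrizable in the weak topology of $L^2$. For $\zeta$ in $\K$ with flow $\psi$, define
\[
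 \ell(a) = \sup_{t \ge 0} \big( \log(R/|\psi_t(a)|) - t \big), \qquad
 F\zeta(a) = \tfrac12 g(\ell(a)) \sgn(a_1 a_2) \mathbf 1_{B_1}(a).
\]

By Lemma \ref{L:Strain} with $p = 4$, we have $|v(t,x)| \le A |x|^{1/2}$, where $A = C g(4)$. So a particle that is in $B_r$ at some time is in $B_{2r}$ at all times within $r^{1/2}/(2A)$ of it. Sampling at this spacing, and using that $\psi_t$ preserves measure, we see that for $r \le 1$ the particles that visit $B_r$ during a time interval of length one have measure at most $C (1 + A) r^{3/2}$.

If $\ell(a) > s \ge 0$, then for some integer $j \ge 0$ the particle $a$ visits the disk of radius $R e^{-s-j}$ during $[j, j+1]$. Hence
\begin{equation}\label{e:Few}
 |\{ \ell > s \}| \le C (1 + A) \sum_{j \ge 0} (R e^{-s-j})^{3/2} \le e^{-s},
\end{equation}
provided that $R$ is small in terms of $A$. Since $\ell$ is even in each variable, \eqref{e:Lp} shows that $F$ maps $\K$ to $\K$.

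To see that $F$ is continuous, let $\ell^{(J)}$ be defined as $\ell$ is, but with the supremum taken over $0 \le t \le J$. By the estimate just used, $\ell_+ = \ell_+^{(J)}$ outside a set of measure $C e^{-3J/2}$, uniformly on $\K$. If $\zeta_k \rightharpoonup \zeta$, then $\ell_k^{(J)}(a) \to \ell^{(J)}(a)$ for $a \ne 0$, by Lemma \ref{L:Weak}. So $F\zeta_k \to F\zeta$ in measure, and hence weakly in $L^2$.

The Schauder--Tychonoff theorem now gives $\omega^0$ in $\K$ with $F\omega^0 = \omega^0$. By \eqref{e:Few}, $|\omega^0| \le g(p)/2$ outside a set of measure $e^{-p}$, so $\theta_{\omega^0}(p) \le g(p)$. If $x = \psi_t(a)$, then $\ell(a) \ge \log(R/|x|) - t$ by definition, and this is \eqref{e:Persist}.
\end{proof}

\begin{lemma}\label{L:Axis}
In the setting of Proposition \ref{P:Label}, suppose that $0 < \delta \le R$ and that $\psi_t(B_1) \supseteq B_\delta$ for $0 \le t \le T$. Then for these $t$, and for $r \le \delta$ with $L = \log(1/r) \ge 4$,
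\[
 v_1(t, r, 0) \ge \Big( 1 - \frac{C}{L} \Big) \frac{r}{\pi} \int_0^L g ,
\]
where $C$ depends only on $T$ and $\delta$.
\end{lemma}

\begin{proof}
The real part of the integrand in \eqref{e:Strain} at $x = 0$, with its constant factor, is $(2\pi)^{-1} \omega \sin 2\varphi$. This is nonnegative, and $\int_0^{2\pi} |\sin 2\varphi| \, d\varphi = 4$. So \eqref{e:Persist} gives
\[
 \RE b_{\omega(t)}(0,r) \ge \frac1\pi \int_0^{\log(\delta/r)} g(s - T) \, ds \ge \frac1\pi \Big( \int_0^L g - \big(T + \log(1/\delta)\big) g(L) \Big).
\]
By Lemma \ref{L:Strain} with $p = L$, $v_1(t,r,0)$ differs from $r \RE b_{\omega(t)}(0,r)$ by at most $C r g(L)$. We conclude by \eqref{e:Gauge}.
\end{proof}

\section{Poor moduli of continuity}

\begin{proof}[Proof of Theorem \ref{T:Attained}]
Let $g$ be given by Lemma \ref{L:Gauge} and $\omega^0$ by Proposition \ref{P:Label}. For each $T$, the hypothesis of Lemma \ref{L:Axis} holds with some $\delta$, because the maps $\psi_t^{-1}$, $0 \le t \le T$, are equicontinuous and fix the origin. The particle that starts at $(r,0)$ stays on the axis, at a distance from the origin that tends to zero with $r$, uniformly on $[0,T]$. Lemmas \ref{L:Axis} and \ref{L:Clock} give
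\[
 \tau(r) - \tau\big( |\psi_t(r,0) - \psi_t(0)| \big) \ge t - o(1).
\]
The opposite inequality for $M_t$ is Theorem \ref{T:Upper}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:Poor}]
We may assume that $f$ is increasing and that $f(r) \ge r$. Choose $1 = p_0 < p_1 < \cdots$ so that the ratios $p_{n+1}/p_n$ are nondecreasing and $f(e^{-p_{n+1}}) \le e^{-p_n}$. Let
\[
 \theta(p) = (n+1) \log(p_{n+1}/p_n) \quad \text{for } p_n \le p < p_{n+1}.
\]
Then $\theta$ is a growth function, and its clock gains $\pi/(n+1)$ as $\log(1/r)$ crosses $[p_n, p_{n+1}]$. So $\theta$ is admissible.

If $p_{n+1} \le \log(1/r) \le p_{n+2}$, then $f(r) \le e^{-p_n}$, and so $\tau(r) - \tau(f(r)) \le 2\pi/(n+1)$. Thus $\tau(r) - \tau(f(r)) \to 0$ as $r \to 0$. For the vorticity of Theorem \ref{T:Attained} and any $t > 0$, it follows that $\tau(M_t(r)) < \tau(f(r))$ for all small $r$. Since $\tau$ is nonincreasing, $M_t(r) > f(r)$.
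\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Branch}]
Let $g$ be given by Lemma \ref{L:Gauge}, so that $\int^\infty dp/(p g(p)) < \infty$. For $n \ge g(4)$, apply Proposition \ref{P:Label} to the admissible gauge $g_n = \min\{g, n\}$. The number $R$ does not depend on $n$, and the velocities $v^n$ are bounded by some $V$ independent of $n$. So Lemma \ref{L:Axis} applies with $T = 1/(2V)$ and $\delta = \min\{R, 1/2\}$.

On $[0,T]$ the vorticities are supported in $B_2$ and bounded in every $L^p$, $p < \infty$, and by \eqref{e:Euler} they are equicontinuous in time with values in weak $L^4$. Along a subsequence, then, they converge weakly and the velocities converge uniformly on compact sets. The limit is a weak solution with $\norm{\omega(t)}_p \le g(p)$. It satisfies $v(t,0) = 0$, $v_2(t,r,0) = 0$ and, for some $r_0 > 0$,
\[
 v_1(t,r,0) \ge \frac{1}{4\pi} r \log(1/r) g(\log(1/r)) \quad \text{for } 0 < r \le r_0.
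\]

Fix $t_1$ in $[0,T)$ and take a trajectory along the axis that starts from $(r,0)$ at time $t_1$. It passes any $r'$ in $(r, r_0)$ within time $4\pi \int_{\log(1/r')}^\infty dp/(p g(p))$, and does not return. This time is independent of $r$ and tends to zero with $r'$. Letting $r \to 0$ along a subsequence, we obtain a trajectory that rests at the origin on $[0,t_1]$ and is away from it on $(t_1, T]$.
\end{proof}

\section{Remarks}\label{S:RemarksI}

\noindent In \cite{K2011}, Yudovich's class is defined by Osgood's condition for
\[
 \mu(r) = \inf_{p \ge 2} r^{1 - 2/p} p\, \theta(p).
\]
Take $p_0 = 2$, let $g$ be as in Lemma \ref{L:Gauge}, and let $L = \log(1/r) \ge 2$. Then
\[
 r L g(L) \le \mu(r) \le e^2 r L \theta(L).
\]
For the upper bound take $p = L$. For the lower bound use the monotonicity of $\theta$ when $p \ge L$, and $e^{2L/p} \ge (L/p)^2$ when $p \le L$. So $\mu$ is Osgood exactly when $\theta$ is admissible, and Corollary \ref{C:Poor} answers the question of \cite{K2011} as it is posed there. The upper bound on $\mu$ and Theorem \ref{T:Attained} also show that, for each admissible $\theta$, the estimate of the flow map obtained from $\mu$ is attained up to an absolute factor in time.

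Kelliher also asks which MOC can arise. For the optimal bounds, Theorems \ref{T:Upper} and \ref{T:Attained} give a simple answer. As functions of $\log\log(1/r)$, the admissible clocks are the unbounded, increasing, concave functions (for large values of the variable), and each one is realized by a solution.

\bigskip
\begin{center}\textbf{Part II: The typical case}\end{center}

\section{Introduction}\label{S:IntroII}

\noindent Fix a nonzero Yudovich vorticity, and let $h_+$ and $h_-$ be the decreasing rearrangements of its positive and negative parts. One of them may vanish. Its \emph{rearrangement class} is
\[
 \RR = \{ \omega \in L^1(\R^2) \colon \omega_+^* = h_+, \ \omega_-^* = h_- \}.
\]
This is a closed subset of $L^1$, and so a complete metric space. It is contained in $\Y$ and is invariant under the Euler equations. Its elements have a common profile,
\[
 \theta = \theta_+ + \theta_-, \qquad \theta_\pm(p) = h_\pm(e^{-p}),
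\]
and from now on $\tau$ is the clock of this $\theta$. For a flow $\psi$ and points $x \ne y$, let
\[
 D_t(x,y) = \tau(|x - y|) - \tau(|\psi_t(x) - \psi_t(y)|).
\]
Theorem \ref{T:Upper} says that $D_t(x,y) \le |t| + o(1)$ as $|x - y| \to 0$, for every initial vorticity in $\RR$.

\begin{theorem}\label{T:Typical}
There is a dense $G_\delta$ subset of $\RR$ such that, for each $\omega^0$ in it, there is a dense $G_\delta$ set of points $x$ in $\R^2$ at which
\[
 \limsup_{y \to x} D_t(x,y) = |t| \quad \text{for all } t \text{ in } \R.
\]
\end{theorem}

\begin{cor}\label{C:Holder}
Let $\omega^0$ be as in Theorem \ref{T:Typical}, let $t \ne 0$, and let $U$ be any open disk.
\begin{enumerate}
\item If $\omega^0$ is bounded and $A = \operatorname{ess\,sup} \omega^0 - \operatorname{ess\,inf} \omega^0$, then $\psi_t$ lies in $C^\beta(U)$ for $\beta < e^{-A|t|/\pi}$ and for no $\beta > e^{-A|t|/\pi}$.
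\item If $\omega^0$ is unbounded, then $\psi_t$ lies in $C^\beta(U)$ for no $\beta > 0$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $L = \log(1/|x - y|)$ and $L_t = \log(1/|\psi_t(x) - \psi_t(y)|)$. For $y$ near $x$, $D_t(x,y) = \pi \log(L/L_t)/a$, where $a$ lies between $\theta(L_t)$ and $\theta(L)$. As $y \to x$, $a$ tends to $A$ in the first case and to infinity in the second. Now apply Theorems \ref{T:Upper} and \ref{T:Typical}.
\end{proof}

Theorem \ref{T:Typical} will follow from a local construction. We say that a vorticity is \emph{clear of} $x_0$ if it is bounded, has compact support, and vanishes near $x_0$.

\begin{prop}\label{P:Local}
Let $\overline\omega^0$ be clear of $x_0$, and let $T, \eps > 0$. There are a function $\xi$, supported in $B_\eps(x_0)$ and with $\xi_\pm^* \le h_\pm$, and a unit vector $\nu$, such that the flow of $\overline\omega^0 + \xi$ satisfies
\[
 \liminf_{r \to 0^+} D_t(x_0, x_0 + r \nu) \ge (1 - \eps) t \quad \text{for } 0 \le t \le T.
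\]
\end{prop}

The size of $\xi$ will be assigned by closest approach, as in Part I. Its sign is harder to assign, for it must change across the stable and unstable curves of the trajectory of $x_0$, and these depend on $\xi$. In Section \ref{S:Large} we make the trajectory strongly hyperbolic. In Section \ref{S:Cones} we confine the two curves to narrow cones at all smaller scales.

\section{Creating a large strain}\label{S:Large}

\noindent Let $\overline\omega^0$ be clear of $x_0$, and let $\psi$ be the flow of $\overline\omega^0 + \zeta$ for some $\zeta$. The vorticity $\overline\omega^0 \circ \psi_t^{-1}$ stays away from $\psi_t(x_0)$ for $0 \le t \le T$. The velocity that it induces at $\psi_t(x_0) + z$, relative to that at $\psi_t(x_0)$, is therefore
\begin{equation}\label{e:Background}
 b(t) \bar z + O(|z|^2), \qquad b(t) = \frac{1}{2\pi i} \int \frac{\overline\omega^0(a)}{\big( \overline{\psi_t(a) - \psi_t(x_0)} \big)^2} \, da .
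\end{equation}
When $\zeta = 0$ we call $b$, an element of $C([0,T];\C)$, \emph{the strain of} $\overline\omega^0$. Suppose that $\zeta \to 0$ in $L^2$ under the uniform bounds of Lemma \ref{L:Weak}. Then the remainder in \eqref{e:Background} is uniform in $\zeta$ on a fixed disk, and $b$ converges uniformly to the strain of $\overline\omega^0$.

\begin{prop}\label{P:Large}
Let $\overline\omega^0$ be clear of $x_0$, and let $T, \eps > 0$. For each large $\Lambda$ there are a function $\xi_1$, with $0 \le \xi_1 \le \eps$ and with compact support in $B_\eps(x_0) \setminus \{x_0\}$, and an angle $\gamma$ in $C^1([0,T])$, such that the strain $b$ of $\overline\omega^0 + \xi_1$ satisfies
\begin{equation}\label{e:Large}
 \norm{e^{-2i\gamma} b - \Lambda}_\infty + \norm{\dot\gamma}_\infty = o(\Lambda) \quad \text{as } \Lambda \to \infty.
\end{equation}
\end{prop}

We add many weak layers of vorticity at widely separated scales, a device familiar from \cite{BL, EJ}. What is new is the choice of the layers, which lets us deal with an arbitrary background for an arbitrarily long time.

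Let $b_0$ be the strain of $\overline\omega^0$, and write $x \wedge y = \IM(\bar x y)$. Given $b$ in $C([0,T];\C)$, let $w_1$ and $w_2$ solve
\[
 \dot w = b(t) \bar w, \qquad w_1(0) = 1, \qquad w_2(T) = w_* .
\]
The map $w \mapsto b \bar w$ has trace zero, so $w_1 \wedge w_2$ does not depend on $t$. We fix the unit vector $w_*$ so that $w_1 \wedge w_2 > 0$ when $b = b_0$. With $\varphi_j = \arg w_j$, let
\[
 N[b] = \tfrac12 \big( e^{2i\varphi_1} - e^{2i\varphi_2} \big).
\]
The map $N$ is smooth from $C([0,T];\C)$ to itself, it is Lipschitz on bounded sets, and $|N[b]| \le 1$. Hence the equation
\begin{equation}\label{e:ScaleODE}
 \partial_\sigma b = N[b], \qquad b|_{\sigma = 0} = b_0,
\end{equation}
has a solution $b(\sigma, t)$ for all $\sigma \ge 0$. Proposition \ref{P:Large} follows from the next two lemmas.

\begin{lemma}\label{L:ODE}
The function $b(\Lambda, \cdot)$ satisfies \eqref{e:Large} for a suitable $\gamma$.
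\end{lemma}

\begin{proof}
Write $N = N[b(\sigma)]$. Since $2 \overline N w_1 w_2 = \bar w_1 w_2 - w_1 \bar w_2$, we have the identity
\[
 (N \bar w_1) \wedge w_2 = w_1 \wedge w_2 .
\]
Differentiating the equation for $w_1$ in $\sigma$ gives $\partial_t (\partial_\sigma w_1 \wedge w_2) = (N \bar w_1) \wedge w_2$. Since $w_1(0)$ and $w_2(T)$ do not depend on $\sigma$, integrating over $[0,T]$ gives
\[
 \partial_\sigma (w_1 \wedge w_2) = T \, w_1 \wedge w_2 .
\]
On the other hand, $w_1 \wedge w_2 \le |w_1(T)| \le \exp \int_0^T |b| \, dt$. Thus $\int_0^T |b(\sigma,t)| \, dt \ge T \sigma - C$.

Consider the deficit,
\[
 d(\sigma, t) = \sigma + |b_0(t)| - |b(\sigma,t)|.
\]
Because $|N| \le 1$, it is nondecreasing in $\sigma$ and lies in $[0, 2\sigma]$. We have just shown that its integral over $[0,T]$ is bounded. This integral therefore converges as $\sigma \to \infty$, and so
\begin{equation}\label{e:Tail}
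 \int_0^T \big( d(\Lambda,t) - d(\sqrt\Lambda, t) \big) \, dt \to 0 .
\end{equation}

Where $b \ne 0$, let $\beta = \arg b$. Then $\dot\varphi_j = |b| \sin(\beta - 2\varphi_j)$, and
\begin{align*}
 \partial_\sigma d &= \tfrac12 \big( 1 - \cos(\beta - 2\varphi_1) \big) + \tfrac12 \big( 1 + \cos(\beta - 2\varphi_2) \big) \\
 &\ge \tfrac14 \big( \sin^2(\beta - 2\varphi_1) + \sin^2(\beta - 2\varphi_2) \big).
\end{align*}
Where $b = 0$, both $\dot\varphi_j$ vanish. So $|\partial_t N| \le 3 |b| (\partial_\sigma d)^{1/2}$ for almost every $\sigma$. Let
\[
 q(t) = b(\Lambda,t) - b_0(t) = \int_0^\Lambda N \, d\sigma.
\]
Then $q$ is $C^1$ and, using the Cauchy--Schwarz inequality,
\begin{equation}\label{e:q}
 |\dot q(t)| \le C \Lambda^{3/2} d(\Lambda,t)^{1/2}, \qquad d(\Lambda,t) = \Lambda - |q(t)| + O(1).
\end{equation}
In particular, $|\dot q| \le C \Lambda^2$.

Fix $\eta > 0$, and suppose that $\Lambda$ is large and that $d(\Lambda, t_0) \ge \eta \Lambda$ for some $t_0$. By \eqref{e:q}, the nonnegative integrand in \eqref{e:Tail} is then at least $\eta \Lambda/2$ on an interval of length $c \eta/\Lambda$, and this contradicts \eqref{e:Tail}. Hence $d(\Lambda, \cdot) = o(\Lambda)$ uniformly. Now \eqref{e:q} gives $|q| = \Lambda + o(\Lambda)$ and $\dot q = o(\Lambda^2)$, and we define $\gamma$ by $q = |q| e^{2i\gamma}$.
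\end{proof}

\begin{lemma}\label{L:Layers}
For each $\Lambda$ there is a $\xi_1$ as in Proposition \ref{P:Large} for which the strain of $\overline\omega^0 + \xi_1$ is uniformly within $1$ of $b(\Lambda, \cdot)$.
\end{lemma}

\begin{proof}
We first add one layer. Let $\omega^0$ be clear of $x_0$, with strain $b$, and let $Y_t$ be the linear flow of $\dot w = b \bar w$. Choose the angles so that $\varphi_1 \le \varphi_2 < \varphi_1 + \pi$, and let
\[
 E = \{ y \colon 1 < |y| < e^\pi, \ \arg y \in (\varphi_1(0), \varphi_2(0)) + \pi\Z \}.
\]
The set $Y_t E$ lies in the double sector between $\varphi_1(t)$ and $\varphi_2(t)$, and it meets each ray of that sector in a segment of logarithmic length $\pi$. Therefore,
\begin{equation}\label{e:Sector}
 \frac{1}{2\pi i} \int_E \big( \overline{Y_t y} \big)^{-2} \, dy = \frac{1}{2 \pi i} \cdot 2\pi \int_{\varphi_1(t)}^{\varphi_2(t)} e^{2i\varphi} \, d\varphi = N[b](t).
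\end{equation}

Add $\kappa \mathbf 1_{x_0 + \delta E}$ to $\omega^0$, where $\kappa$ and $\delta$ are small, and let $\psi$ be the new flow. The added vorticity induces a velocity of size at most $C \kappa \delta$. So by \eqref{e:Background}, for $y$ in $E$, the function $y(t) = (\psi_t(x_0 + \delta y) - \psi_t(x_0))/\delta$ satisfies
\[
 \dot y(t) = b(t) \overline{y(t)} + O(\kappa) + o(1)
\]
as long as it remains bounded, where $o(1)$ refers to $\delta \to 0$. Gr\"onwall's inequality gives $y(t) = Y_t y + O(\kappa) + o(1)$ on $[0,T]$. The layer contributes $\frac{\kappa}{2\pi i} \int_E \overline{y(t)}^{\,-2} dy$ to the new strain, and $\omega^0$ contributes $b + o(1)$. By \eqref{e:Sector}, if $\delta$ is small enough then the new strain is
\[
 b + \kappa N[b] + O(\kappa^2).
\]
The constant here, and the required smallness of $\kappa$, depend only on $T$ and on a bound for $\norm{b}_\infty$.

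The new vorticity is again clear of $x_0$, so we can repeat this step, each time with a layer that is disjoint from the earlier ones. Taking $J$ steps with $\kappa = \Lambda/J$ reproduces Euler's scheme for \eqref{e:ScaleODE}, with local error $O(\kappa^2)$. The scheme converges as $J \to \infty$, and the total added vorticity takes only the values $0$ and $\kappa$.
\end{proof}

\section{Invariant cones}\label{S:Cones}

\noindent The following lemma says that if the vorticity on a circle is correctly arranged outside cones of half-angle $\alpha$ about the axes, then the principal axes of the strain it produces lie inside those same cones. It is essential that no constant is lost here, since the lemma will be applied at infinitely many scales in succession.

\begin{lemma}\label{L:Circle}
Let $0 < \alpha \le 1/8$, let $a_\pm \ge 0$, and let $a = a_+ + a_- > 0$. Suppose that $u \colon \R/2\pi\Z \to [-a_-, a_+]$ is measurable, equals $a_+$ on $(\alpha, \frac\pi2 - \alpha) + \pi\Z$, and equals $-a_-$ on $(\frac\pi2 + \alpha, \pi - \alpha) + \pi\Z$. Then $n = \frac{1}{2\pi i} \int_0^{2\pi} u e^{2i\varphi} \, d\varphi$ satisfies
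\[
 |n - a/\pi| \le 4 \alpha a/\pi, \qquad |\arg n| \le 2\alpha .
\]
\end{lemma}

\begin{proof}
Let $u_0$ equal $a_+$ on $(0, \frac\pi2) + \pi\Z$ and $-a_-$ elsewhere. For $u_0$ the integral is $a/\pi$. The function $u$ differs from $u_0$ by at most $a$, on a set of measure at most $8\alpha$, and this gives the first bound.

Next, $\int u_0(\varphi - \alpha) \cos 2(\varphi - \alpha) \, d\varphi = 0$. Modulo $\pi$, the difference $u(\varphi) - u_0(\varphi - \alpha)$ is nonnegative on $(-\alpha, \alpha)$, nonpositive on $(\frac\pi2 - \alpha, \frac\pi2 + \alpha)$, and zero elsewhere. On these two intervals $\cos 2(\varphi - \alpha)$ has the same signs. Hence
\[
 \IM (n e^{-2i\alpha}) = -\frac{1}{2\pi} \int_0^{2\pi} u \cos 2(\varphi - \alpha) \, d\varphi \le 0 .
\]
Since $\RE n > 0$, this gives $\arg n \le 2\alpha$. Comparing with $u_0(\varphi + \alpha)$ in the same way gives $\arg n \ge -2\alpha$.
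\end{proof}

\begin{proof}[Proof of Proposition \ref{P:Local}]
The symmetry $\omega(x) \mapsto -\omega(\bar x)$ lets us assume that $h_+ \not\equiv 0$. Decreasing $\eps$, we may assume that $h_+(\pi \eps^2) > 0$. Let $\alpha_0 = \min\{\eps/5, 1/8\}$.

Let $g$ be the gauge given by Lemma \ref{L:Gauge}. Since $\theta_\pm$ are both nondecreasing, there is a nondecreasing $1$-Lipschitz function $\Psi$ with $\Psi(0) = 0$ and $\theta_+ = \Psi(\theta)$. Let $g_+ = \Psi(g)$ and $g_- = g - g_+$. These are continuous, nonnegative and nondecreasing, and $g_\pm \le \theta_\pm$ on $[p_0, \infty)$.

Let $\Lambda$ be large and $\lambda = \log \Lambda$. Take $\xi_1$ and $\gamma$ from Proposition \ref{P:Large}, applied with $\min\{\eps, h_+(\pi\eps^2)\}$ in place of $\eps$, and let $\omega^1 = \overline\omega^0 + \xi_1$. We will add to $\omega^1$ a vorticity $\zeta$ at a scale $R$ that is small depending on $\Lambda$. Below, constants depend only on $g$, $T$ and $\alpha_0$. Until Step 5, $o(\cdot)$ refers to $\Lambda \to \infty$ and is uniform in all other variables.

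\medskip\noindent\textbf{Step 1: Coordinates.}
Let $\varpi$ be an increasing MOC admitted by $\psi_t \circ \psi_s^{-1}$, $0 \le s,t \le T$, for all initial vorticities $\omega^1 + \zeta$ with $\norm{\zeta}_p \le 2 g(p)$ for $p \ge 1$. Assume that $(\Lambda R)^2 \le e^{-p_0}$, and let $\rho = \varpi(R)$, so that $R \le \rho$ and $\rho \to 0$ with $R$. Let $\K$ be the set of $\zeta$ supported in $\overline{B}_\rho(x_0)$ with
\[
 \norm{\zeta}_p \le 2 (\Lambda R)^{2/p} g(p) \quad \text{for all } p \ge 1.
\]
For $\zeta$ in $\K$, let $\psi$ be the flow of $\omega^1 + \zeta$, and describe the position of the particle $a$ by
\[
 z(t,a) = \frac{e^{-i\gamma(t)}}{R} \big( \psi_t(a) - \psi_t(x_0) \big) = e^{-\sigma + i \varphi}.
\]
We call $\sigma$ the \emph{depth} of $z$. Let $\hat\zeta(t, z(t,a)) = \zeta(a)$, so that $\norm{\hat\zeta(t)}_p \le 2 \Lambda^{2/p} g(p)$, and let $V = K * \hat\zeta$. If $R$ is small, then \eqref{e:Background} and \eqref{e:Large} give, for all $\zeta$ in $\K$,
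\[
 \dot z = \Lambda \bar z + V(t,z) - V(t,0) + o(\Lambda) |z| \quad \text{when } |z| \le 2\rho/R.
\]
From now on we write $p = \sigma_+ + \lambda$, so that $|z|^{-2/p}$ and $\Lambda^{2/p}$ are at most $e^2$. With $B(t,\sigma) = b_{\hat\zeta(t)}(0, e^{-\sigma})$, Lemma \ref{L:Strain} gives
\begin{equation}\label{e:Motion}
 \frac{\dot z}{z} = \big( \Lambda + B(t,\sigma) \big) e^{-2i\varphi} + o(\Lambda) + O(g(p)), \qquad |B(t,\sigma)| \le C p g(p).
\end{equation}

\medskip\noindent\textbf{Step 2: The fixed point.}
Let $\ell(a)$ be the greatest depth reached by $a$ during $[0,T]$. A particle with $\ell > 0$ satisfies $|z| \le \rho/R$ throughout $[0,T]$, and in particular starts in $\overline{B}_\rho(x_0)$. By \eqref{e:Motion}, for $s \ge 0$ it takes a time of at least $c/(\Lambda (1+s)^2)$ to cross the annulus $e^{-s} \le |z| \le 2 e^{-s}$. Sampling in time as in Section \ref{S:Label}, we obtain for large $\Lambda$,
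\begin{equation}\label{e:Few2}
 R^{-2} |\{ \ell > s \}| \le C \Lambda (1 + s)^2 e^{-2s} \le \Lambda^2 e^{-s} .
\end{equation}

Our cones widen slowly with depth. Let
\[
 \alpha(\sigma) = \alpha_0 - (\sigma_+ + \lambda)^{-1/2},
\]
which lies in $[\alpha_0/2, \alpha_0)$ for large $\Lambda$, and let
\[
 \U = \{ z \ne 0 \colon \operatorname{dist}(\varphi, \pi\Z) \le \alpha(\sigma) \}, \qquad \Sc = i\, \U .
\]
The rest of the punctured plane consists of four open \emph{sectors}. We call those in the first and third quadrants positive and the other two negative. Let $\chi_\pm$ equal
\[
 \min \big\{ 1, \, e^{\sigma_+} \big( \operatorname{dist}(\varphi, \tfrac\pi2 \Z) - \alpha(\sigma) \big) \big\}
\]
on the sectors of sign $\pm$, and zero elsewhere. These functions are continuous for $z \ne 0$. Define
\[
 \chi_\pm^*(a) = \max_{0 \le t \le T} \chi_\pm(z(t,a)), \qquad F\zeta = g_+(\ell) \chi_+^* - g_-(\ell) \chi_-^* .
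\]
Since $|F\zeta| \le g(\ell)$, \eqref{e:Few2} and \eqref{e:Lp} show that $F$ maps $\K$ to $\K$. If $\zeta_k \rightharpoonup \zeta$, then by Lemma \ref{L:Weak}, $F\zeta_k \to F\zeta$ at each $a \ne x_0$, and hence weakly. So $F$ has a fixed point by the Schauder--Tychonoff theorem. From now on $\zeta = F\zeta$.

\medskip\noindent\textbf{Step 3: The strain of the fixed point.}
For an integer $k \ge 0$, consider the following statement.
\begin{quote}
$(P_k)$: At all times in $[0,T]$ and at all points with $|z| \le \rho/R$ and $\sigma \le k$, trajectories cross $\partial\U$ transversally into $\U$ and cross $\partial\Sc$ transversally out of $\Sc$.
\end{quote}
If $(P_k)$ holds, then a particle with $0 < \ell \le k$ can neither leave $\U$ nor enter $\Sc$, and so it visits at most one sector. Let
\[
 \E(\sigma) = \log \big( \Lambda (2 + \sigma_+) \big) g(\sigma_+ + \lambda).
\]
Assume either that $\sigma \le 0$, or that $(P_k)$ holds and $k < \sigma \le k + 1$. We claim that
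\begin{equation}\label{e:B}
 B(t,\sigma) = \int_0^{\sigma_+} n(t,s) \, ds + O(\E(\sigma)),
\end{equation}
where
\begin{equation}\label{e:n}
 |n(t,s)| \ge (1 - 4\alpha_0) g(s)/\pi, \qquad |\arg n(t,s)| \le 2 \alpha(s).
\end{equation}
We prove this by modifying $\hat\zeta(t)$ three times, using the elementary inequality
\begin{equation}\label{e:Log}
 \int_{E \setminus B_r} \frac{dy}{|y|^2} \le \pi \log \Big( 1 + \frac{|E|}{\pi r^2} \Big).
\end{equation}

First, for the particle that is at depth $s$ at time $t$, we replace $g_\pm(\ell)$ by $g_\pm(s)$. This changes its vorticity by at most
\[
 g(\ell) - g(s) = \int_0^\infty \mathbf 1_{s < q < \ell} \, g'(q) \, dq.
\]
For each $q$, we apply \eqref{e:Log} to the current positions of the particles with $\ell > q$, taking $r = e^{-\min\{q, \sigma\}}$. By \eqref{e:Few2}, $B(t,\sigma)$ changes by at most
\[
 C \int_0^\infty \log \Big( 1 + C \Lambda (1+q)^2 e^{-2 (q - \sigma)_+} \Big) g'(q) \, dq .
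\]
The range $q \le 2p$ contributes at most $C \log(\Lambda (2 + \sigma_+)) g(2p) \le C \E(\sigma)$. For $q \ge 2p$ we have $\Lambda e^{-2(q - \sigma)} \le e^{-q}$, so this range contributes at most $C \le C\E(\sigma)$. The modified vorticity vanishes at negative depths, and so the claim is proved for $\sigma \le 0$.

At a depth $s > 0$, the modified vorticity takes values in $[-g_-(s), g_+(s)]$. It equals $\pm g_\pm(s)$ on the sectors of sign $\pm$, except possibly at particles with $\ell > k$ and at points where $\chi_\pm < 1$. Our second and third modifications reset it to $\pm g_\pm(s)$ on these two parts of the sectors. By \eqref{e:Few2} and \eqref{e:Log}, the second changes $B(t,\sigma)$ by at most
\[
 C g(\sigma) \log \big( 1 + C \Lambda (1 + k)^2 \big) \le C \E(\sigma).
\]
The third affects angles of total measure at most $8 e^{-s}$ at depth $s$, and so it changes $B(t,\sigma)$ by at most $C \int_0^\infty g(s) e^{-s} \, ds \le C \E(\sigma)$.

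Now Lemma \ref{L:Circle} applies on the circle at depth $s$, with $\alpha = \alpha(s)$ and $a_\pm = g_\pm(s)$. Together with \eqref{e:Strain}, this gives \eqref{e:B} and \eqref{e:n}.

\medskip\noindent\textbf{Step 4: Invariance.}
We prove $(P_k)$ for all $k$ by induction. It is enough to verify the transversality at any depth $\sigma$ for which \eqref{e:B} and \eqref{e:n} hold. Let
\[
 \M(\sigma) = \Lambda + \sqrt{\sigma_+} \, g(\sigma).
\]
If $\sigma \le \sqrt\Lambda$, then $\E(\sigma) \le C \lambda \sqrt\Lambda$. If $\sigma \ge \sqrt\Lambda$, then $\E(\sigma) \le C g(\sigma) \log \sigma$. Thus $\E = o(\M)$, uniformly in $\sigma$, and \eqref{e:Motion} becomes
\begin{equation}\label{e:Motion2}
 \frac{\dot z}{z} = \Big( \Lambda + \int_0^{\sigma_+} n(t,s) \, ds \Big) e^{-2i\varphi} + o(\M).
\end{equation}

At a boundary point with $\varphi = \alpha(\sigma)$ modulo $\pi$, the angle $\arg n(t,s) - 2\alpha(\sigma)$ lies between $-4\alpha_0$ and $-2(\alpha(\sigma) - \alpha(s))$, by \eqref{e:n}. Taking imaginary parts in \eqref{e:Motion2} gives
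\[
 \dot\varphi \le -c \Lambda - c \int_0^{\sigma_+} \big( \alpha(\sigma) - \alpha(s) \big) g(s) \, ds + o(\M).
\]
Suppose that $\sigma \ge \lambda$. For $\sigma/4 \le s \le \sigma/2$ we have $\alpha(\sigma) - \alpha(s) \ge c \sigma^{-1/2}$ and $g(s) \ge g(\sigma)/4$, so the integral is at least $c \sqrt\sigma g(\sigma)$. If instead $\sigma \le \lambda$, then $\M \le 2\Lambda$. In both cases, $\dot\varphi \le -c \M$ once $\Lambda$ is large.

The change in aperture along a trajectory is of lower order. By \eqref{e:Motion}, the one-sided derivatives of $\alpha(\sigma(t))$ are at most
\[
 p^{-3/2} \big( 2 \Lambda + C p g(p) \big) = o(\M)
\]
in absolute value. So $\varphi - \alpha(\sigma)$ is strictly decreasing, and the trajectory enters $\U$.

The same computation with the other bound on $\arg n$ gives $\dot\varphi \ge c\M$ at $\varphi = -\alpha(\sigma)$, so trajectories enter $\U$ there as well. Adding $\pi/2$ to $\varphi$ reverses the sign of the main term in \eqref{e:Motion2}, so trajectories leave $\Sc$ through both of its sides. None of these estimates depends on $k$. Hence we can fix $\Lambda$, and then $R$, so that $(P_k)$ holds for all $k$. Then \eqref{e:B} and \eqref{e:n} hold for all $\sigma$.

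\medskip\noindent\textbf{Step 5: Conclusion.}
Let $\nu = e^{i\gamma(0)}$. The particle $x_0 + r\nu$ starts in $\U$, and its distance from $\psi_t(x_0)$ is at most $\varpi(r)$ on $[0,T]$. For small $r$ it therefore remains in $\U$, at a depth that tends to infinity as $r \to 0$.

In $\U$ we have $|\arg n - 2\varphi| \le 4\alpha_0$ modulo $2\pi$, and $(1 - 4\alpha_0) \cos 4\alpha_0 \ge 1 - \eps$. With $\Lambda$ now fixed, $\M(\sigma) = o(\int_0^\sigma g)$ as $\sigma \to \infty$, by \eqref{e:Gauge}. So the real part of \eqref{e:Motion2} gives
\[
 \frac{d}{dt} \log |z| \ge \frac{1 - \eps - o(1)}{\pi} \int_0^\sigma g \quad \text{as } r \to 0.
\]
The distance from $\psi_t(x_0)$ is $R e^{-\sigma}$, and replacing the upper limit $\sigma$ by $\sigma + \log(1/R)$ changes the integral by a factor $1 + o(1)$. Lemma \ref{L:Clock} gives the stated lower bound on $D_t$.

It remains to check the size of $\xi = \xi_1 + \zeta$. For $q \ge p_0$, the set where $\pm\zeta > \theta_\pm(q)$ lies in $\{\ell > q\}$, which has measure at most $e^{-q}$. Also, $\zeta$ vanishes off a set of measure $e^{-p_0}$. So $\zeta_\pm^* \le h_\pm$. For small $R$, the supports of $\zeta$ and $\xi_1$ are disjoint and lie in $B_\eps(x_0)$. Since $0 \le \xi_1 \le h_+(\pi\eps^2)$, it follows that $\xi_\pm^* \le h_\pm$.
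\end{proof}

\section{Typical rearrangements}

\noindent We use Ryff's theorem \cite{Ryff}: if $u$ is a nonnegative measurable function on a set $E \subseteq \R^2$ of finite measure, then $u = u^* \circ \varsigma$ almost everywhere for some measure-preserving $\varsigma \colon E \to (0, |E|)$.

\begin{proof}[Proof of Theorem \ref{T:Typical}]
For integers $T \ne 0$ and $j \ge 1$, let $\mathcal O_{T,j}$ be the set of pairs $(\omega^0, x)$ in $\RR \times \R^2$ for which there is a $y$ with
\[
 0 < |y - x| < 1/j, \qquad D_T(x,y) > |T| - 1/j.
\]
Convergence in $\RR$ implies weak convergence in $L^2$, so $\mathcal O_{T,j}$ is open by Lemma \ref{L:Weak}.

We claim that, for each $x_0$, the set of $\omega^0$ with $(\omega^0, x_0)$ in $\mathcal O_{T,j}$ is dense in $\RR$. Changing the sign of the vorticity reverses time, so we may assume that $T > 0$.

Let $\omega$ lie in $\RR$ and let $s > 0$ be small. Choose sets $P_\pm \subseteq \{\pm\omega > 0\}$, of measure at most $s$, such that $|\omega| \mathbf 1_{P_\pm}$ has decreasing rearrangement $h_\pm \mathbf 1_{(0,s)}$. Let
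\[
 E = \{ x \colon s < |x - x_0| < 1/s \} \setminus (P_+ \cup P_-), \qquad \overline\omega^0 = \omega \mathbf 1_E .
\]
Then $\overline\omega^0$ is clear of $x_0$, and $\norm{\omega \mathbf 1_{E^c}}_1 \to 0$ as $s \to 0$. Apply Proposition \ref{P:Local} with $\eps < \min\{s, 1/(jT)\}$ and $\pi\eps^2 < s$. We obtain $\xi$, and a point $y$ that satisfies the two inequalities above for the flow of $\overline\omega^0 + \xi$.

The vorticity $\overline\omega^0 + \xi$ need not lie in $\RR$, but it is a weak limit of elements of $\RR$ that are close to $\omega$. To see this, write $|\xi| = \xi_\pm^* \circ \varsigma_\pm$ on $\{\pm\xi > 0\}$. Let $\tilde\xi$ equal $\pm h_\pm \circ \varsigma_\pm$ on these sets and zero elsewhere. Then $\xi = \vartheta \tilde\xi$ with $0 \le \vartheta \le 1$. Choose sets $A_k$ whose indicator functions converge weak-$*$ to $\vartheta$, and let $\xi_k = \tilde\xi \mathbf 1_{A_k}$, so that $\xi_k \rightharpoonup \xi$ in $L^2$.

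The distribution of the nonzero values of $\xi_k$ is dominated, as a measure, by that of $\omega \mathbf 1_{P_+ \cup P_-}$, and hence by that of $\omega \mathbf 1_{E^c}$. We can therefore choose $\eta_k$, vanishing on $B_k(x_0)$, so that $\xi_k + \eta_k$ is a rearrangement of $\omega \mathbf 1_{E^c}$. For large $k$, the function
\[
 \omega_k = \overline\omega^0 + \xi_k + \eta_k
\]
lies in $\RR$, and $\norm{\omega_k - \omega}_1 \le 2 \norm{\omega \mathbf 1_{E^c}}_1$. Moreover, $\omega_k \rightharpoonup \overline\omega^0 + \xi$ in $L^2$. By Lemma \ref{L:Weak}, $(\omega_k, x_0)$ lies in $\mathcal O_{T,j}$ for large $k$. This proves the claim.

By Baire's theorem, the $\omega^0$ for which $(\omega^0, x_0)$ lies in every $\mathcal O_{T,j}$ for every rational point $x_0$ form a dense $G_\delta$ subset of $\RR$. Fix such an $\omega^0$. The points $x$ for which $(\omega^0, x)$ lies in every $\mathcal O_{T,j}$ form a $G_\delta$ set that contains the rational points. At such a point,
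\[
 \limsup_{y \to x} D_T(x,y) \ge |T| \quad \text{for every nonzero integer } T.
\]
Given $t$, choose $T$ so that $t$ lies between $0$ and $T$. Theorem \ref{T:Upper}, applied to the initial vorticity $\omega(t)$, gives $D_T(x,y) \le D_t(x,y) + |T - t| + o(1)$. Hence $\limsup_{y \to x} D_t(x,y) \ge |t|$, and equality holds by Theorem \ref{T:Upper}.
\end{proof}

\section{Remarks}

\noindent Unlike Theorem \ref{T:Typical}, Proposition \ref{P:Local} gives a lower bound at all small scales. Let $\theta$ be as in the proof of Corollary \ref{C:Poor}, let $g$ be its gauge, and apply the proposition with $\overline\omega^0 = 0$, $h_+(s) = g(\log(1/s))$ and $h_- = 0$. It follows that on any bounded time interval $(0,T]$, the vorticity in Corollary \ref{C:Poor} can be taken to be nonnegative.

Our initial vorticities come from a fixed point theorem, and we have no control on their regularity beyond their size. In particular, the typical patch in Corollary \ref{C:Holder} is a measurable set, with no regularity of its boundary, and the argument says nothing about the growth of derivatives of smooth solutions. We also do not know whether the error $o(1)$ in Theorems \ref{T:Attained} and \ref{T:Typical} can be replaced by an explicit rate.

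\end{document}
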